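\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\modu}{\operatorname{\mathsf{mod}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Findim}{\operatorname{Findim}}
\newcommand{\dell}{\operatorname{dell}}
\newcommand{\ddell}{\operatorname{ddell}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
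\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Om}{\Omega}

\title[Derived Delooping Levels of One-Point Extensions]
{A Short Computation of Derived Delooping Levels of One-Point Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=B[M]$ be a one-point extension of a finite-dimensional algebra. Gao, Liu and Xu characterized when the new simple module has derived delooping level at most one. They went on to compute $\ddell A$, $\dell A$ and $\Findim(A^{\op})$ for a family of such extensions, disproving an equality proposed by Guo and Igusa. We give a short, self-contained proof of the criterion and of the whole computation, in which the two delooping levels are read off from one ideal and its square. The proof also produces a nine-dimensional monomial algebra $A$ with
\[
\Findim(A^{\op})=1<2=\ddell A=\dell A.
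\]
\end{abstract}

\maketitle

\section{Introduction}

A module has delooping level at most $n$ if, apart from projective summands, its $n$th syzygy splits off from some $(n+1)$st syzygy. The notion is due to G\'elinas \cite{Gelinas}, who used it to bound finitistic dimensions. The derived delooping level of Guo and Igusa \cite{GuoIgusa} sharpens his bound: any finite-dimensional algebra $\Lambda$ satisfies
\begin{equation}\label{eq:chain}
\Findim(\Lambda^{\op})\le\ddell\Lambda\le\dell\Lambda .
\end{equation}
Question 5.1(2) of their paper asks whether $\ddell\Lambda$ and $\Findim(\Lambda^{\op})$ always agree.

Algebras for which the right inequality in \eqref{eq:chain} is strict already appear in \cite{GuoIgusa}, and the two outer terms can be arbitrarily far apart even for monomial algebras \cite{BLM}. Two recent papers show that the left inequality can be strict too. Gao, Liu and Xu \cite{GLX} determine all three invariants for a family of one-point extensions. Chen \cite{Chen} gives different examples, with two vertices and of dimensions ten and eleven, and also proves that the difference is unbounded. Our aim is a short proof of the theorem of Gao, Liu and Xu for their entire family.

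We begin with their criterion \cite[Theorem 3.3]{GLX}. Let $B$ be a finite-dimensional algebra, $M\in\modu B$, and $S_0$ the new simple module over $A=B[M]$. Let $\cT_M$ consist of the submodules of modules in $\add(B\oplus M)$, and put $\cC_M=\add(\proj B\cup\Om\cT_M)$. Then $\ddell_AS_0\le1$ holds exactly when there is an exact sequence
\begin{equation}\label{eq:criterion}
0\longrightarrow L\longrightarrow M\oplus Q\longrightarrow K\longrightarrow0,
\qquad L,K\in\cC_M,\quad Q\in\proj B.
\end{equation}

For the family itself, take
\begin{equation}\label{eq:B}
B=k\Gamma/\langle bdbd,dbdb,dbdc\rangle,\qquad
\Gamma:\ \begin{tikzcd}
3 & 1 \arrow[l,"c"'] \arrow[r,bend left=20,"b"] & 2 \arrow[l,bend left=20,"d"]
\end{tikzcd}
\end{equation}
and let $M$ be a nonzero module over $R=B/Be_3B$. In terms of the ideal $\fb=BbB$, the main theorem \cite[Theorem 4.4]{GLX} says that $\Findim(A^{\op})=1$ and
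\[
\dell A=\begin{cases}1,&M\fb=0,\\2,&M\fb\ne0,\end{cases}
\qquad
\ddell A=\begin{cases}1,&M\fb^2=0,\\2,&M\fb^2\ne0.\end{cases}
\]
It is reproved, in its original form, as Theorem~\ref{thm:main}.

These statements, and the plan of passing through \eqref{eq:criterion}, belong to \cite{GLX}. The proof becomes shorter for three reasons.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item We discard the projective summands of $K$ while constructing \eqref{eq:criterion}. Its terms are then automatically $B$-modules, and the cancellation argument of \cite[Lemma 3.2]{GLX} is not needed.
\item No tables of syzygies or extensions are needed. Syzygies are handled all at once by cutting a closed path of length four in two, and the required extension is always given by $M\fb\subseteq M$.
\item A socle argument in the manner of Bass \cite{Bass} gives $\Findim(A^{\op})$ directly. It replaces both the computation of $\Findim(B^{\op})$ and the appeal to a bound for triangular matrix rings.
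\end{enumerate}
The lower bound for $\ddell A$ is the two-step annihilator argument of \cite{GLX} and \cite{Chen}, which we phrase for a pair of ideals. In that form it also applies to a nine-dimensional quotient of Chen's eleven-dimensional algebra. A reader who wants only a counterexample can go from Section~\ref{sec:onepoint} straight to Corollary~\ref{cor:nine}.

Section~\ref{sec:prelim} contains the definitions and a normalized two-step criterion over any algebra. Section~\ref{sec:onepoint} treats one-point extensions. The family \eqref{eq:B} and the nine-dimensional algebra are dealt with in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We work with finite-dimensional algebras over an arbitrary field $k$, and compose paths from left to right. Modules are finitely generated right modules, with one exception: $\Findim(\Lambda^{\op})$ is the supremum of the finite projective dimensions of all left $\Lambda$-modules. A module is \emph{torsionless} if it embeds in a projective module.

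Syzygies are taken with respect to projective covers. We write $X\sim Y$ if $X$ and $Y$ become isomorphic after adding projective summands; in that case $\Om X\simeq\Om Y$. By Schanuel's lemma, the kernel $N$ of any epimorphism from a projective module onto $X$ satisfies $N\sim\Om X$. For $r\ge1$ put
\[
\cG_r(\Lambda)=\add\bigl(\proj\Lambda\cup\Om^r(\modu\Lambda)\bigr),
\]
abbreviated to $\cG_r$ when the algebra is clear. This class is closed under $\sim$, and $\Om\cG_r\subseteq\cG_{r+1}$. Every torsionless module lies in $\cG_1$.

\begin{definition}[\cite{Gelinas,GuoIgusa}]\label{def:dell}
For $X\in\modu\Lambda$ and $r\ge1$, let
\[
r\text{-}\!\dell X=\inf\{n\ge0\mid\Om^nX\in\cG_{n+r}\},\qquad \dell X=1\text{-}\!\dell X.
\]
Let $\ddell X$ be the infimum of those $m\ge0$ that admit an exact sequence $0\to C_n\to\dots\to C_0\to X\to0$ with $n\le m$ and $(i+1)\text{-}\!\dell C_i\le m-i$ for all $i$. Taking maxima over the simple modules defines $\dell\Lambda$ and $\ddell\Lambda$.
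\end{definition}

This agrees with the formulation by stable retracts, because $X$ is a stable retract of $Y$ precisely when it is a summand of $Y\oplus P$ for a projective $P$. The definition shows at once that $\ddell X\le\dell X$, and that each of the two is zero exactly when $X\in\cG_1$. Also $\dell X\le1$ means $\Om X\in\cG_2$, while $\ddell X\le1$ means that there is an exact sequence
\begin{equation}\label{eq:witness}
0\longrightarrow C_1\longrightarrow C_0\longrightarrow X\longrightarrow0,
\qquad C_1,\ \Om C_0\in\cG_2,
\end{equation}
where $C_1$ may be zero.

The equivalence of (1) and (2) below is \cite[Theorem 2.4]{GLX}. Condition (3) is the refinement that shortens the next section.

\begin{theorem}\label{thm:twostep}
For $X\in\modu\Lambda$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\ddell X\le1$.
\item There is an exact sequence $0\to L\to\Om X\oplus Q\to K\to0$ with $L,K\in\cG_2$ and $Q$ projective.
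\item There is a sequence as in \textup{(2)} in which $K$ has no nonzero projective summand and $Q$ is the projective cover of $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P\to X$ be a projective cover, so that $\Om X\subseteq P$.

(1)$\Rightarrow$(3). In \eqref{eq:witness} write $C_1=K\oplus E$, where $E$ is projective and $K$ has no nonzero projective summand. A lift $P\to C_0$, a projective cover $Q\to K$ and the inclusion of $E$ together give an epimorphism $P\oplus Q\oplus E\to C_0$. Its kernel $L$ satisfies $L\sim\Om C_0$, so $L\in\cG_2$. Restricting to the preimage of $C_1$ gives an exact sequence
\[
0\longrightarrow L\longrightarrow\Om X\oplus Q\oplus E\longrightarrow K\oplus E\longrightarrow0.
\]
The surjection maps $E$ identically onto $E$. Factoring $E$ out of the last two terms therefore leaves the kernel unchanged, and gives (3).

(3)$\Rightarrow$(2) is trivial. For (2)$\Rightarrow$(1), put $C_0=(P\oplus Q)/L$ and $C_1=(\Om X\oplus Q)/L$. Then $C_0/C_1\simeq X$, $C_1\simeq K$ and $\Om C_0\sim L$, as required in \eqref{eq:witness}.
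\end{proof}

\section{A criterion for one-point extensions}\label{sec:onepoint}

In this section $B$ is any algebra, $M\in\modu B$, and
\[
A=B[M]=\begin{pmatrix}k&M\\0&B\end{pmatrix}.
\]
Let $e_0$ and $e$ be the identity elements of the corners $k$ and $B$. The projective module $P_0=e_0A$ has radical $M$ and simple top $S_0$, so $\Om S_0=M$. We view $B$-modules as the $A$-modules killed by $e_0$. Since $B=eA$, a $B$-module has the same projective cover and the same syzygy over $B$ as over $A$. In particular $\cG_r(B)\subseteq\cG_r(A)$.

The classes $\cT_M$ and $\cC_M$ are as in the introduction. By its definition, $\cC_M$ consists of torsionless $B$-modules.

\begin{lemma}\label{lem:G2}
A module in $\cG_2(A)$ belongs to $\cC_M$ if it has no summand isomorphic to $P_0$. Moreover $\cC_M=\cG_2(A)\cap\modu B$.
\end{lemma}

\begin{proof}
The radical of a projective $A$-module lies in $\cT_M$, hence so does every syzygy over $A$. Conversely, any $N\in\cT_M$ embeds in a projective $A$-module, so $N\sim\Om X$ for some $X\in\modu A$. Thus $\Om^2(\modu A)=\Om\cT_M$ up to isomorphism, and $\cG_2(A)=\add(\{P_0\}\cup\cC_M)$. Both claims now follow from the Krull--Schmidt theorem.
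\end{proof}

\begin{theorem}\label{thm:criterion}
We have $\ddell_AS_0\le1$ if and only if a sequence \eqref{eq:criterion} exists.
\end{theorem}

\begin{proof}
A sequence \eqref{eq:criterion} satisfies Theorem~\ref{thm:twostep}(2) for $X=S_0$. Conversely, take a sequence as in Theorem~\ref{thm:twostep}(3). By Lemma~\ref{lem:G2}, $K\in\cC_M$. Its projective cover $Q$ is then a $B$-module, and so is $L\subseteq M\oplus Q$. The same lemma gives $L\in\cC_M$.
\end{proof}

\begin{corollary}\label{cor:ideals}
Let $\fa$ and $\fb$ be ideals of $B$ such that, for $u\in B$,
\begin{equation}\label{eq:ann}
u\fa=0\quad\Longrightarrow\quad u\fb=0.
\end{equation}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A torsionless $B$-module killed by $\fa$ is killed by $\fb$.
\item If $M\fa=0$ and $\ddell_AS_0\le1$, then $M\fb^2=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), embed the module in a free module and apply \eqref{eq:ann} to each coordinate. For (2), take a sequence \eqref{eq:criterion}. The modules $M\cap L\subseteq L$ and $M/(M\cap L)\hookrightarrow K$ are torsionless and killed by $\fa$. By (1), both are killed by $\fb$.
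\end{proof}

\begin{proposition}\label{prop:findim}
Suppose that $M\ne0$ and that every simple $B$-module embeds in $B$. Then
\[
\Findim(A^{\op})=1\le\ddell A=\ddell_AS_0\le\dell_AS_0=\dell A.
\]
If in addition $\Om M\in\cG_3(B)$, then $\dell A\le2$.
\end{proposition}

\begin{proof}
The simple $B$-modules lie in $\cG_1(A)$, so both of their levels vanish. On the other hand $S_0\notin\cG_1(A)$, because $S_0$ is not projective and all syzygies are $B$-modules. Since $\Om^2S_0=\Om M$, this proves the assertions about delooping levels.

Put $J=\rad A$ and note that $Ae_0=ke_0$. As a left module, $M$ is a sum of copies of $Ae_0$, and it lies in the radical of $Ae$. Hence $Ae/M$ has projective dimension exactly one.

Now let $(F_\bullet,\partial)$ be a finite minimal projective resolution of an arbitrary left $A$-module, so that $\partial F_n\subseteq JF_{n-1}$. Suppose that $eF_n\ne0$ for some $n\ge1$, and take $n$ maximal. Then $\partial$ is injective on $eF_n$, and $F_n$ has a summand $Af$ with $f$ a primitive idempotent of $B$. Embedding the top of $fB$ in $B$ gives a nonzero $s\in Bf$ with $sJ=0$. Viewed in $Af$, this element lies in $eF_n$, yet
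\[
\partial(s)=s\,\partial(f)\in sJF_{n-1}=0,
\]
a contradiction. So $eF_1=0$. Therefore $JF_1=Je_0F_1=0$, and $F_2=0$ by minimality.
\end{proof}

\section{Examples}\label{sec:examples}

Let $B$ be the algebra \eqref{eq:B}. Its three relations are all the paths of length four in $\Gamma$, so the paths of length at most three form a basis. The simple module $S_3=e_3B$ is projective.

The quotient $R=B/Be_3B$ is a Nakayama algebra. Its indecomposable modules are therefore the uniserial modules
\[
U_{i,l}=e_iR/e_i\rad^lR\qquad(i=1,2,\ \ 1\le l\le4);
\]
see \cite[Section VI.2]{ARS}. Put $\cE=\add(S_1\oplus S_2\oplus U_{2,2})$, and observe that
\begin{equation}\label{eq:ideals}
S_1\simeq dbdB,\qquad S_2\simeq bdbB,\qquad U_{2,2}\simeq dbB.
\end{equation}
Fix a nonzero $M\in\modu R$ and let $A=B[M]$.

The first lemma is a small instance of the description of syzygies over truncated path algebras in \cite{BHT}; we prove what we need directly. Let $\Pi$ be the set of paths of length $1$, $2$ or $3$ on the two-cycle of $\Gamma$.

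\begin{lemma}\label{lem:periodic}
The modules $pB$ with $p\in\Pi$, and the module $\Om M$, lie in $\cG_r(B)$ for every $r\ge1$.
\end{lemma}

\begin{proof}
Let $N\subsetneq e_iB$ be a submodule spanned by paths. Each of these paths either lies in $\Pi$ or ends at $3$, and in the second case it spans a copy of the projective module $S_3$. So either $N$ is projective, or $N\sim qB$ for the shortest path $q\in\Pi\cap N$, which is an initial segment of every path in $\Pi\cap N$.

Apply this to the kernel of the projective cover $e_iB\to pB$, where $p\in\Pi$ ends at $i$. We get $\Om(pB)\sim qB$, where $q\in\Pi$ completes $p$ to a path $pq$ of length four. This path is closed, so $p$ completes $q$ in the same way, and $\Om(qB)\sim pB$. Hence $pB\sim\Om^{2r}(pB)\in\cG_r(B)$.

The kernel of $e_iB\to U_{i,l}$ is also spanned by paths. So $\Om M$ is a direct sum of projective modules and modules $qB$ with $q\in\Pi$.
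\end{proof}

\begin{lemma}\label{lem:killed}
The ideals $\fa=Be_3B$ and $\fb=BbB$ satisfy \eqref{eq:ann}. For $X\in\modu R$,
\[
X\in\cC_M\quad\Longleftrightarrow\quad X\fb=0\quad\Longleftrightarrow\quad X\in\cE.
\]
\end{lemma}

\begin{proof}
The ideal $\{u\in B\mid u\fa=0\}$ is spanned by the paths that cannot be prolonged to a nonzero path ending at $3$. These are $db$, $dbd$ and $bdb$, and right multiplication by $b$ kills all three. This proves \eqref{eq:ann}.

If $X\in\cC_M$, then $X\fb=0$ by Corollary~\ref{cor:ideals}(1). If $X\fb=0$, then $X$ is a representation of the single arrow $d$, so $X\in\cE$. Finally $\cE\subseteq\cG_2(B)\subseteq\cC_M$ by \eqref{eq:ideals} and Lemmas~\ref{lem:periodic} and~\ref{lem:G2}.
\end{proof}

\begin{theorem}\label{thm:main}
For $0\ne M\in\modu R$ and $A=B[M]$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $Mbdb=0$.
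\item $M$ has no direct summand isomorphic to $U_{1,4}$.
\item $M$ has a submodule $L$ such that $L$ and $M/L$ lie in $\cC_M$.
\item For some $Q\in\proj B$, the module $M\oplus Q$ has a submodule $L$ such that $L$ and $(M\oplus Q)/L$ lie in $\cC_M$.
\item $\ddell A=1$.
\end{enumerate}
In all cases $\Findim(A^{\op})=1$, and
\[
\ddell A=\begin{cases}1,&Mbdb=0,\\2,&Mbdb\ne0,\end{cases}
\qquad
\dell A=\begin{cases}1,&M\in\cE,\\2,&M\notin\cE.\end{cases}
\]
\end{theorem}

\begin{proof}
By \eqref{eq:ideals}, every simple $B$-module embeds in $B$. Proposition~\ref{prop:findim} and Lemma~\ref{lem:periodic} give $\Findim(A^{\op})=1$, and show that $\ddell A=\ddell_AS_0$ and $\dell A=\dell_AS_0$ both lie in $\{1,2\}$. We have $\dell_AS_0\le1$ exactly when $M\in\cG_2(A)$, which by Lemmas~\ref{lem:G2} and~\ref{lem:killed} means $M\in\cE$. It remains to prove the equivalences.

The path $bdb$ kills every $U_{i,l}$ except $U_{1,4}$, so (1)$\Leftrightarrow$(2). It is also the only nonzero path in which $b$ occurs twice, so (1) says that $M\fb^2=0$. In that case $\fb$ kills both $M\fb$ and $M/M\fb$, and Lemma~\ref{lem:killed} gives (3) with $L=M\fb$. Taking $Q=0$ shows (3)$\Rightarrow$(4). Theorem~\ref{thm:criterion} gives (4)$\Rightarrow$(5), and Corollary~\ref{cor:ideals}(2) gives (5)$\Rightarrow$(1).
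\end{proof}

In particular, $A=B[U_{1,4}]$ has $\Findim(A^{\op})=1<2=\ddell A=\dell A$. We end with a smaller algebra that has the same invariants. Its corner is obtained from the corner $k\langle x,y\rangle/(x,y)^3$ of Chen's example \cite[Theorem 5.1]{Chen} by imposing $yx=y^2=0$, and the extending module is the one he uses.

\begin{corollary}\label{cor:nine}
Let $B'=k\langle x,y\rangle/(x^3,x^2y,yx,y^2)$ and $M'=B'/B'yB'$. Then $A'=B'[M']$ is a nine-dimensional monomial algebra with
\[
\Findim((A')^{\op})=1<2=\ddell A'=\dell A'.
\]
\end{corollary}

\begin{proof}
The local algebra $B'$ has basis $1,x,y,x^2,xy$, and $M'$ has basis $1,x,x^2$. So $A'$ has dimension nine; it arises from $B'$ by adding an arrow $a$ with $ay=axy=0$.

The simple $B'$-module $S\simeq yB'$ is a summand of $\Om S=xB'\oplus yB'$, so it lies in every $\cG_r(B')$. The same holds for $\Om M'=ky\oplus kxy\simeq S^2$. By Proposition~\ref{prop:findim}, $\Findim((A')^{\op})=1$ and $\dell A'\le2$.

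If $u\in B'$ and $uy=0$, then $u$ lies in the span of $y,x^2,xy$, which is the socle of $B'$. Thus $\fa=B'yB'$ and $\fb=\rad B'$ satisfy \eqref{eq:ann}. Since $M'\fa=0$ and $M'x^2\ne0$, Corollary~\ref{cor:ideals}(2) gives $\ddell A'\ge2$.
\end{proof}

\end{document}
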